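\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}\newtheorem{example}{Example}
\theoremstyle{definition}\newtheorem{question}{Question}
\newcommand{\bA}{\mathfrak A}\newcommand{\bB}{\mathfrak B}
\newcommand{\bD}{\mathfrak D}\newcommand{\bX}{\mathfrak X}
\newcommand{\cC}{\mathcal C}
\newcommand{\TOWER}{\textsc{Tower}}
\newcommand{\tow}{\operatorname{tow}}\newcommand{\cl}{\operatorname{cl}}
\newcommand{\nx}{\mathsf{nx}}\newcommand{\step}{\mathsf{step}}
\newcommand{\first}{\mathsf{first}}\newcommand{\last}{\mathsf{last}}
\newcommand{\start}{\mathsf{start}}

\title{Universal Horn Sentences, Forbidden Subgraphs,\\ and $\omega$-Categoricity}
\author{Claude}
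\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finitely many forbidden connected subgraphs admit an $\omega$-categorical
universal graph if and only if the associated algebraic closure is locally
finite. We prove that no elementary algorithm decides this property: it is
\TOWER-hard. For relational structures defined by universal Horn sentences that
consist of unary keys and connected denials, we prove that the property is
decidable and \TOWER-complete. Decidability for arbitrary sets of forbidden
subgraphs remains open.
\end{abstract}

\section{Introduction}

The \emph{age} of a relational structure is the class of its finite
substructures, up to isomorphism. Braunfeld~\cite{Braunfeld} showed that one
cannot decide whether a universal sentence describes an age. Bodirsky, Rydval and
Schrottenloher~\cite{BRS} showed that this is so even for Horn sentences in a
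binary signature. Applications often ask for more than some structure with the
prescribed age, namely for an \emph{$\omega$-categorical} one. We recall two of
them.

The algebraic approach to \emph{constraint satisfaction problems} extends from
finite templates to $\omega$-categorical ones~\cite{Book}. A problem that is
specified by a universal sentence falls under this approach if the sentence
describes the age of an $\omega$-categorical structure. One would like to
recognise such sentences. For universal sentences in general, the closely related
property of homogenizability is undecidable~\cite{Rydval}.

The second application is the theory of \emph{universal graphs}. Given a finite
set $\cC$ of finite connected graphs, one asks for a countable graph without
subgraphs from $\cC$ into which all such graphs embed. Cherlin, Shelah and
Shi~\cite{CSS} proved that there is an $\omega$-categorical one exactly when a
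certain closure operator is locally finite. They raised the question of an
algorithm for universality, and studied how fast the closure grows when it is
locally finite. Cherlin~\cite{Cherlin} proved universality undecidable for
forbidden \emph{induced} subgraphs. That proof uses constraints which force edges
to be present, and forbidden subgraphs cannot do this. The problem is decidable
if $\cC$ bounds the vertex degrees; see the introduction of~\cite{CS}.

We prove that the existence of an $\omega$-categorical universal graph is
\TOWER-hard (Theorem~\ref{thm:graphs}). Moreover, the number of vertex orbits of
such a graph has no elementary bound in the size of $\cC$. The hard instances
come from \emph{key sentences}: universal Horn sentences which state that certain
projections of the relations are partial functions, and which forbid homomorphic
images of connected structures. Their models can have unbounded degrees and
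arbitrary arity. We show that it is decidable, and \TOWER-complete, whether a key
sentence describes the age of an $\omega$-categorical structure
(Theorems~\ref{thm:upper} and~\ref{thm:lower}). This falls short of deciding the
problem for all sets of graphs; Section~\ref{sec:open} explains what is missing.

Two standard ideas are used: pumping by first-order types~\cite{Makowsky}, and
the iterated counters of Stockmeyer~\cite{Stockmeyer}. The main step in the upper
bound is to make pumping applicable. We unfold a shortest path in a model into a
model of bounded pathwidth, by an induction on the part of a tuple that one of
its entries determines.

\section{Preliminaries}

Signatures $\tau$ are finite and relational, and structures are at most countable.
Fraktur letters denote structures and Roman letters their domains. A \emph{weak
substructure} arises by deleting elements and tuples; for graphs this is a
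subgraph. For a set $\mathcal F$ of finite structures, a structure is
\emph{$\mathcal F$-free} if it has no weak substructure isomorphic to a member of
$\mathcal F$. An $\mathcal F$-free structure is \emph{universal} if all
$\mathcal F$-free structures embed into it as induced substructures. In Horn
clauses we allow an equality as the conclusion. A clause is \emph{connected} if
its premise is non-empty, contains all its variables, and cannot be split into two
non-empty parts without a common variable.

A countably infinite structure is $\omega$-categorical if and only if its
automorphism group has finitely many orbits of $n$-tuples for each
$n$~\cite{Hodges}. An element is \emph{algebraic} over a set $X$ if it is one of
finitely many solutions of an existential formula with parameters in $X$. The
algebraic closure is \emph{locally finite} if only finitely many elements are
algebraic over each finite set.

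\begin{theorem}[{\cite[Theorem~3]{CSS} for graphs; see \cite[Section~4.4.2]{HN}
for relational structures}]\label{thm:css}
Let $\mathcal F$ be a finite set of finite connected graphs, or of finite
connected $\tau$-structures. If the algebraic closure is locally finite in all
existentially closed $\mathcal F$-free structures, then there is an
$\omega$-categorical universal $\mathcal F$-free structure.
\end{theorem}

For $K\subseteq A$, let $\bA^m_K$ consist of $m$ copies of $\bA$, identified along
$K$, with no further tuples. It has a natural homomorphism onto $\bA$.

\begin{corollary}\label{cor:css}
Let $\mathcal F$ be as above. Suppose that every finite subset of every
$\mathcal F$-free $\bA$ lies in a finite set $K$ such that $\bA^m_K$ is
$\mathcal F$-free for all $m$. Then there is an $\omega$-categorical universal
$\mathcal F$-free structure.
\end{corollary}
\begin{proof}
Let $\bA$ be existentially closed. An existential formula over $K$ with a solution
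outside $K$ has $m$ solutions in $\bA^m_K$, and hence in $\bA$, for every $m$. So
all elements algebraic over $K$ belong to $K$.
\end{proof}

The \emph{$q$-type} of a structure with a distinguished tuple is the set of
formulas of quantifier rank at most $q$ that the tuple satisfies. Let $\bD$ have
an \emph{input} tuple and an \emph{output} tuple, each without repetitions. Let
$\bar x$ be a tuple of $\bX$ without repetitions, of the same length as the input.
We form $(\bX,\bar x)\cdot\bD$ from the disjoint union by identifying $\bar x$ with
the input and distinguishing the output.

\begin{lemma}[see \cite{Makowsky}]\label{lem:fv}
For fixed $\bD$, the $q$-type of $(\bX,\bar x)\cdot\bD$ depends only on the
$q$-type of $(\bX,\bar x)$.
\end{lemma}

Indeed, in the Ehrenfeucht--Fra\"iss\'e game, Duplicator follows her strategy on
$\bX$ and copies the moves on $\bD$.

We write $\exp^k$ for the $k$-fold iterate of $x\mapsto2^x$, and put
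$\tow(n)=\exp^n(1)$. The class \TOWER{} consists of the problems that are
decidable in time $\tow(e(n))$ for some elementary function $e$. Hardness refers
to elementary reductions. No \TOWER-hard problem has an elementary
algorithm~\cite{Schmitz}.

\section{Universal Horn Sentences and $\omega$-Categoricity}

We first define key sentences and express $\omega$-categoricity as a bound on
closures. Then we show that such a bound, if it exists, can be computed in
advance.

\begin{definition}
A \emph{key} is a set $f$ of triples $(R,i,j)$, where $R\in\tau$ and $i,j$ are
positions of $R$. A tuple $t\in R^{\bA}$ \emph{defines} $f(u)=v$ if $t[i]=u$ and
$t[j]=v$ for some $(R,i,j)\in f$. The key \emph{holds} in $\bA$ if the pairs
$(u,v)$ defined in this way form a partial function. A \emph{denial} is a
connected Horn clause with conclusion $\bot$. A \emph{key sentence} is given by
finitely many keys and denials, and states that all of them hold.
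\end{definition}

A tuple is always considered together with its relation symbol. A key is
expressed by the Horn clauses $R(\bar x)\wedge R'(\bar y)\Rightarrow x_j=y_{j'}$
for $(R,i,j),(R',i',j')\in f$, where $x_i$ and $y_{i'}$ are the same variable and
all other variables are distinct. All clauses are connected, and weak
substructures of models are models. Hence the models of a key sentence are the
$\mathcal F$-free structures for a finite set $\mathcal F$ of finite connected
structures. They are closed under disjoint unions, so the finite ones always form
an age. We consider the following problem.

\par\medskip\noindent
INPUT: A key sentence $\Phi$.\\
QUESTION: Are the finite models of $\Phi$ the age of an $\omega$-categorical
structure?
\medskip

In a model $\bA$, write $u\to v$ if some tuple defines $f(u)=v$ for some key $f$.
Let $\cl(u)$ be the set of elements reachable from $u$, including $u$. A set is
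\emph{closed} if it contains $\cl(u)$ for each of its elements $u$. We call $\Phi$
\emph{bounded} if the sizes $|\cl(u)|$ have a finite bound over all models. It
makes no difference whether all models or only finite ones are considered. The
out-degree of $\to$ is at most the number of keys, so it is equivalent to bound
the lengths of shortest paths.

\begin{lemma}\label{lem:dup}
If $\bA\models\Phi$ and $K\subseteq A$ is closed, then $\bA^m_K\models\Phi$.
\end{lemma}
\begin{proof}
The denials hold because of the homomorphism to $\bA$. Suppose that two tuples
define $f$ at $u$. If $u\in K$, then both values are the element $f(u)$ of $K$. If
$u\notin K$, then both tuples lie in the copy of $\bA$ that contains $u$.
\end{proof}

\begin{proposition}\label{prop:equiv}
For a key sentence $\Phi$, the following are equivalent.
\begin{enumerate}
\item $\Phi$ has an $\omega$-categorical universal model.
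\item The finite models of $\Phi$ are the age of an $\omega$-categorical structure.
\item $\Phi$ is bounded.
\end{enumerate}
\end{proposition}
\begin{proof}
``1$\Rightarrow$2'' is immediate.

``2$\Rightarrow$3'': The structure is a model of $\Phi$. The directed distance
from $u$ to $v$ is constant on each orbit of pairs, so it takes finitely many
values. Hence closures in this structure, and in its substructures, have bounded
size.

``3$\Rightarrow$1'': Every finite set lies in a finite closed set. Apply
Lemma~\ref{lem:dup} and Corollary~\ref{cor:css}.
\end{proof}

For an entry $u$ of a tuple $t$, let $N(t,u)$ be the set of entries that are
reachable from $u$ using only pairs defined by $t$. Write $u\to_m v$ if $f(u)=v$ is
defined, for some key $f$, by a tuple $t$ with $|N(t,u)|\le m$.

\begin{example}
Let $R$ have arity four, with the keys $\{(R,1,2),(R,3,4)\}$ and
$\{(R,1,3),(R,2,4)\}$. A tuple $(c,c',x,x')$ describes a step from $c$ to $c'$
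during which a pointer moves from $x$ to $x'$. Here $c\to_4c'$ and $x\to_2x'$.
Distant steps of $c$ may move the pointer along the same elements, and the first
key then ties these steps together. The elements responsible for such ties are
linked by $\to_2$. The induction below rests on this drop of the index.
\end{example}

\begin{theorem}\label{thm:upper}
There is a polynomial $h$ such that, for every bounded key sentence $\Phi$ of size
$\|\Phi\|$, all closures have at most $\tow(h(\|\Phi\|))$ elements. Boundedness of
key sentences is decidable and belongs to \TOWER.
\end{theorem}

\begin{proof}
Let $\Phi$ be bounded. Let $r$ be the maximal arity, and let $q$ be the maximal
number of variables in a clause. Let $b_m$ be the largest number of elements
reachable from one element along $\to_m$, over all models. Then $b_1=1$, and $b_r$
bounds all closures. We bound $b_m$ in terms of $b_{m-1}$ for $m\geq 2$.

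Fix a model $\bA$ and a shortest $\to_m$-path $c_0,\dots,c_n$ from $c_0$ to $c_n$.
Let $t_s$ be a tuple that witnesses $c_{s-1}\to_m c_s$, and put
$N_s=N(t_s,c_{s-1})$. Thus $|N_s|\le m$ and $c_{s-1},c_s\in N_s$. For $u\in N_s$ we
have $N(t_s,u)\subseteq N_s$, and each element of $N(t_s,u)$ is reached from $u$ in
at most $m-1$ steps of $\to_m$.

\paragraph{Bounding what the two ends of a path must share.}
For $0<i<n$, let $I_i$ be the least set that contains $c_i$ and satisfies:
\begin{equation}\label{eq:rule}
\parbox{0.84\linewidth}{if $u\in I_i\cap N_s\cap N_{s'}$ with $s\le i<s'$, and both
$t_s$ and $t_{s'}$ define a value of the key $f$ at $u$, then $f(u)\in I_i$.}
\end{equation}

\begin{claim}\label{cl:small}
$|I_i|\le w$, where $w=2m^2b_{m-1}$.
\end{claim}
\begin{proof}
Consider an application of~\eqref{eq:rule}. If $|N(t_{s'},u)|<m$, then
$u\to_{m-1}f(u)$. Otherwise $N(t_{s'},u)=N_{s'}$, and this set contains $c_{s'}$.
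Going through $u$, we then reach $c_{s'}$ from $c_{s-1}$ in at most $2m-2$ steps.
The path is shortest, so $s'-s+1\le 2m-2$, and therefore $s>i-2m$. Moreover,
$f(u)\in N_s$.

Hence every element of $I_i$ is reachable along $\to_{m-1}$ from the union of the
sets $N_s$ with $i-2m<s\le i$. This union has at most $2m^2$ elements.
\end{proof}

\paragraph{Unfolding the path.}
Take all pairs $(s,u)$ where $u$ is an entry of $t_s$. For $s<s'$, identify $(s,u)$
with $(s',u)$ if
\[
u\in N_s\cap N_{s'}\quad\text{and}\quad u\in I_i\ \text{ for all } i\text{ with }
s\le i<s'.
\]
Together with equality, this is an equivalence relation, because a cut between $s$
and $s''$ lies between $s$ and $s'$ or between $s'$ and $s''$. Let $\hat t_s$ be the
tuple $t_s$ with each entry $u$ replaced by the class of $(s,u)$. Let $\bB$ be the
structure on the classes whose only tuples are $\hat t_1,\dots,\hat t_n$.

\begin{claim}\label{cl:model}
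$\bB\models\Phi$.
\end{claim}
\begin{proof}
The map $(s,u)\mapsto u$ induces a homomorphism to $\bA$, so the denials hold.
Suppose that $\hat t_s$ and $\hat t_{s'}$, with $s\le s'$, define $f$ at the common
class of $(s,u)$ and $(s',u)$. The values are the classes of $(s,v)$ and $(s',v)$,
where $v=f(u)$ in $\bA$. They are equal if $s=s'$. If $s<s'$, then
$u\in N_s\cap N_{s'}$, and hence $v\in N_s\cap N_{s'}$. For $s\le i<s'$ we have
$u\in I_i$, and so $v\in I_i$ by~\eqref{eq:rule}. Thus the values are equal again.
\end{proof}

For $0<i<n$, the pairs $(i,c_i)$ and $(i+1,c_i)$ are identified. So the $c_i$ lift
to a path $\hat c_0,\dots,\hat c_n$ of distinct elements of $\bB$. Let $\bB_i$
consist of the tuples $\hat t_1,\dots,\hat t_i$ and their entries. Let $S_i$ be the
set of elements of $\bB_i$ that also occur in a later tuple.

The homomorphism to $\bA$ maps $S_i$ into $I_i$, and it is injective on $S_i$. To
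see this, let the classes of $(s,u)$ and $(s',u)$ lie in $S_i$, where $s<s'\le i$.
Then $u\in N_s\cap N_{s'}$, and $u\in I_j$ for all $j$ with $s\le j\le i$. So the
two classes coincide. By Claim~\ref{cl:small}, $|S_i|\le w$. List $S_i$ as a tuple
$\bar s_i$ that begins with $\hat c_i$.

\paragraph{Pumping.}
Let $\theta$ be the number of $q$-types of $\tau$-structures with at most $w$
distinguished elements.

\begin{claim}
$n\le (w+1)\theta+1$.
\end{claim}
\begin{proof}
Otherwise $w+2$ of the structures $(\bB_i,\bar s_i)$, $0<i<n$, have the same
$q$-type. Let $i$ be the least of these indices. Since $|S_i|\le w$, one of the
others, say $j$, satisfies $\hat c_j\notin S_i$.

Let $\bD$ consist of the tuples $\hat t_{i+1},\dots,\hat t_j$, their entries, and
the elements of $S_i$. Its domain contains $S_j$ and meets that of $\bB_i$ exactly
in $S_i$. With input $\bar s_i$ and output $\bar s_j$, we have
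$(\bB_j,\bar s_j)=(\bB_i,\bar s_i)\cdot\bD$. Put $\bX_0=(\bB_i,\bar s_i)$ and
$\bX_{k+1}=\bX_k\cdot\bD$. By Lemma~\ref{lem:fv} and induction, all $\bX_k$ have the
same $q$-type. By Claim~\ref{cl:model} they are therefore models of $\Phi$.

In $\bX_{k+1}$, the first distinguished element is reachable from that of $\bX_k$.
It does not lie in $\bX_k$, because $\hat c_j\notin S_i$. So $\bX_k$ contains a
closure with more than $k$ elements, which contradicts boundedness.
\end{proof}

If there are $p$ keys, we obtain $b_m\le(p+1)^{(w+1)\theta+1}$. A $(k+1)$-type is
determined by a set of $k$-types with one more distinguished element. Counting
atomic formulas thus gives an absolute constant $c$ with
\[
b_m\le\exp^{q+c}\big(b_{m-1}+\|\Phi\|\big).
\]
Iterating this $r$ times yields $b_r\le\beta:=\tow(h(\|\Phi\|))$ for a fixed
polynomial $h$.

Finally, an arbitrary key sentence is unbounded if and only if some model has a
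closure with more than $\beta$ elements. At most $\beta$ tuples are needed to
witness this. So it suffices to inspect all structures with at most $r\beta+1$
elements, which can be done in \TOWER.
\end{proof}

\section{Hardness of $\omega$-Categoricity}

We now show that a tower is unavoidable, first for key sentences and then for
graphs. A key sentence cannot demand that a function be defined. It can, however,
arrange that every tuple defining a value brings along everything needed to check
that value. We use this to build long chains that cannot be made longer.

\begin{theorem}\label{thm:lower}
It is \TOWER-complete whether the finite models of a key sentence are the age of
an $\omega$-categorical structure.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:equiv} and Theorem~\ref{thm:upper}, it remains to prove
that boundedness is \TOWER-hard.

\paragraph{Describing key sentences by formulas.}
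An \emph{algebra} is a set with partial unary functions $\nx,p,a,b,h$ and a partial
labelling by a fixed finite set of labels. The labels are partitioned into linearly
ordered \emph{sorts}. Terms are sorted: $\nx$ preserves the sort, and the other
functions lower it. A \emph{formula} is a positive Boolean combination of atoms
$\lambda(t)$, for a label $\lambda$, and $t=t'$, for terms of equal sort. All terms
are in one variable $x$. Each atom is understood to include the statement that all
its subterms are defined and carry a label of their sort. We regard this statement
as written out.

Every sort $S$ will have a formula $\step_S(x)$ that mentions $\nx(x)$. A
\emph{walk} of sort $S$ is a sequence $u_1,u_2,\dots$ in an algebra such that
$\step_S(u_i)$ and $\nx(u_i)=u_{i+1}$ hold whenever $u_{i+1}$ exists. Our formulas
will have the following property.
\begin{equation}\label{eq:inv}
\parbox{0.84\linewidth}{If $\nx(t)$ occurs in a disjunct of the disjunctive normal
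form of a step formula, and $t$ has sort $S$, then this disjunct contains a
disjunct of $\step_S(t)$.}
\end{equation}

From the step formula of the highest sort we obtain a key sentence $\Phi$. For each
disjunct $\delta$ there is a relation symbol $R_\delta$. Its positions are the
classes $[t]$ of subterms of $\delta$ under the equivalence relation generated by
the equations of $\delta$. Each function symbol $f$ gives the key of all triples
$(R_\delta,[t],[f(t)])$. Denials with two atoms state that no element occupies two
positions to which different labels are assigned.

\begin{claim}\label{cl:walks}
If the walks of all sorts have bounded length, uniformly in the algebra, then
$\Phi$ is bounded. If some algebra has a walk of the highest sort with infinitely
many distinct elements, then $\Phi$ is unbounded.
\end{claim}
\begin{proof}
The keys and labels turn a model of $\Phi$ into an algebra. In it, every tuple of
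$R_\delta$ witnesses $\delta$ at its entry in position $[x]$. By~\eqref{eq:inv},
an element at which $\nx$ is defined satisfies the step formula of its sort. The
other functions lower the sort. So every $\to$-path splits into at most one walk
per sort, and the first statement follows.

Conversely, given an algebra, put into $R_\delta$ the values of the subterms at
every element that satisfies $\delta$. This is a model of $\Phi$, in which the
walks of the highest sort are $\to$-paths.
\end{proof}

\paragraph{Rulers, words, and scanners.}
A \emph{ruler of length $\ell$} is a sort with two further formulas $\first$ and
$\last$, not containing $\nx$, such that:
\begin{enumerate}
\item its walks have bounded length, uniformly in the algebra;
\item every walk from an element satisfying $\first$ to an element satisfying
$\last$ has exactly $\ell$ elements;
\item some algebra contains such a walk.
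\end{enumerate}
Two labels $\lambda_1,\lambda_2$ form a ruler of length $2$, with
$\first=\lambda_1(x)$, $\last=\lambda_2(x)$ and
$\step=\lambda_1(x)\wedge\lambda_2(\nx\,x)$.

Let $R$ be a ruler of length $\ell$, and let $\Gamma$ be an alphabet of new labels.
These labels form the \emph{word sort} $W$, with
\begin{gather*}
\step_W(x):=\step_R(px)\wedge p(\nx\,x)=\nx(px),\\
\first_W(x):=\first_R(px),\qquad \last_W(x):=\last_R(px).
\end{gather*}
The function $p$ maps walks to walks, so $W$ also satisfies items 1 and 2. A walk
from $\first_W$ to $\last_W$ \emph{spells} a word in $\Gamma^\ell$. Since $\nx$ is a
function, this word depends only on the initial element. By item 3, there is an
algebra in which every word of $\Gamma^\ell$ is spelled.

Now take a nondeterministic finite automaton over $\Gamma\times\Gamma$, with initial
state $q_0$. Its states, taken as new labels, form the \emph{scanner sort}. The
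pointers $a,b,h$ lead from this sort to $W$. They mark the position in an old word,
the position in a new word, and the beginning of the new word. Write $x'$ for
$\nx\,x$, and put
\[
\start(x):=\first_W(ax)\wedge\first_W(bx)\wedge hx=bx .
\]
The step formula of the scanner is a disjunction over the transitions
$(q,\gamma,\gamma',q')$. Each transition contributes
$q(x)\wedge\gamma(ax)\wedge\gamma'(bx)$ in conjunction with the \emph{move}
\[
q'(x')\wedge\step_W(ax)\wedge\step_W(bx)\wedge ax'=\nx(ax)\wedge bx'=\nx(bx)
\wedge hx'=hx .
\]
If $q'$ is final, it also contributes the same three atoms in conjunction with the
\emph{turn}
\[
\last_W(ax)\wedge\last_W(bx)\wedge q_0(x')\wedge ax'=hx\wedge\start(x').
\]
Both constructions preserve~\eqref{eq:inv}.

Given a scanner walk, choose for each step a disjunct that it satisfies. The turns
cut the walk into \emph{passes}. Along a pass, $a$ and $b$ trace walks of sort $W$,
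so passes have bounded length. Call a pass \emph{complete} if its first element
satisfies $\start$ and it ends with a turn. All passes except possibly the first
and the last are complete.

A complete pass has $\ell$ elements. It \emph{reads} the word $v$ spelled along $a$
and \emph{writes} the word $v'$ spelled along $b$. Its labels give a run on
$(v,v')$ that ends in a final state. The next pass begins in state $q_0$ and
satisfies $\start$. Its pointer $a$ is the element at which the previous pointer
$b$ began, so it reads $v'$. Conversely, every such sequence of words and runs is
realised by a walk of distinct elements in a suitable algebra.

\begin{claim}\label{cl:ruler}
From a ruler of length $\ell$ one obtains a ruler of length $\ell(2^\ell+1)$.
\end{claim}
\begin{proof}
Let $\Gamma=\{0,1\}$, and read words as binary numbers with the least significant
digit first. Take the states $\mathsf z,\mathsf c,\mathsf n$, where
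$q_0=\mathsf c$ and the final states are $\mathsf z,\mathsf n$. The transitions are
\[
(\mathsf z,0,0,\mathsf z),\quad(\mathsf c,1,0,\mathsf c),\quad
(\mathsf c,0,1,\mathsf n),\quad(\mathsf n,0,0,\mathsf n),\quad
(\mathsf n,1,1,\mathsf n).
\]
Equip the scanner with
\[
\first(x):=\mathsf z(x)\wedge\start(x),\qquad
\last(x):=\mathsf c(x)\wedge1(ax)\wedge\last_W(ax).
\]
A complete pass that begins in $\mathsf c$ adds one without overflow. So a walk has
at most $2^\ell+1$ passes, which proves item 1.

Consider a walk from $\first$ to $\last$. Its first pass stays in $\mathsf z$, so
this pass is complete and writes $0^\ell$. The $j$-th pass after it reads the number
$j-1$. The last element of the walk has state $\mathsf c$, so its pass has read only
ones. Its pointer $a$ satisfies $\last_W$, so it is the $\ell$-th element of this
pass. Hence the pass reads $1^\ell$, and $j=2^\ell$. This proves item 2. The walk
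just described can be realised, which proves item 3.
\end{proof}

After $n$ applications of Claim~\ref{cl:ruler} we have a ruler of length
$\ell_n\ge\tow(n+1)$. Each application multiplies the size of the formulas by at
most a constant.

\paragraph{The reduction.}
Let $L\in\TOWER$. Let $M$ be a deterministic one-tape machine that decides $L$ in at
most $\tow(e(|y|))$ steps on input $y$, where $e$ is elementary. We assume that $M$
never moves left of its initial cell and that halting configurations repeat. Given
$y$, put $n=e(|y|)+|y|+1$ and $\ell=\ell_n$. All configurations of $M$ on $y$ then fit
into words of length $\ell$, and $M$ halts in fewer than $2^\ell$ steps.

Use words with two tracks, one for a configuration and one for a binary counter.
Let $T$ relate $v$ to $v'$ in the following two cases.
\begin{itemize}
\item The counter of $v$ is not $1^\ell$. Then $v'$ has the next counter value and
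the next configuration.
\item The counter of $v$ is $1^\ell$ and its configuration is accepting. Then $v'$
has counter $0^\ell$ and the initial configuration on $y$.
\end{itemize}
An automaton that recognises $T$ can be computed from $y$ in polynomial time. Take
its scanner as the highest sort, and let $\Phi_y$ be the resulting key sentence.
Passing to disjunctive normal form costs one exponential, so $\Phi_y$ is computable
in elementary time.

If $y\in L$, there is an infinite $T$-sequence of words of length $\ell$. Hence there
is an infinite scanner walk of distinct elements. If $y\notin L$, then a
$T$-sequence uses the second case at most once, because afterwards the counter
reaches $1^\ell$ in a rejecting configuration. So $T$-sequences have at most
$2^{\ell+1}$ words, and scanner walks have bounded length. By Claim~\ref{cl:walks},
$\Phi_y$ is bounded if and only if $y\notin L$. Since \TOWER{} is closed under
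complement, the theorem follows.
\end{proof}

We turn to the problem for graphs.

\par\medskip\noindent
INPUT: A finite set $\cC$ of finite connected graphs.\\
QUESTION: Is there an $\omega$-categorical universal $\cC$-free graph?
\medskip

\begin{theorem}\label{thm:graphs}
This problem is \TOWER-hard. The same holds if the $\omega$-categorical $\cC$-free
graph is only required to contain every finite $\cC$-free graph as a subgraph.
\end{theorem}

\begin{proof}
Let $\Phi$ be a key sentence with maximal arity $r$.

\paragraph{Encoding tuples by cliques.}
A \emph{shape} is a relation symbol $R$ together with a surjection $\pi$ from its
positions onto some set $\{1,\dots,d\}$. Number the shapes $1,\dots,E$, and put
$s=r(r+1)/2+2(r+E)+1$.

A \emph{block} of shape number $e$ in a graph consists of an $s$-clique and $d+2$
distinct vertices $v_1,\dots,v_{d+2}$ outside it. The clique is partitioned into
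parts of sizes $1,\dots,d$, a part of size $r+e$, and the rest. The vertex $v_j$ is
adjacent to all vertices of the $j$-th part. The last part has more than $r+E$ and
at most $s-2$ vertices. So the sizes are distinct, and they determine the shape.

The block \emph{encodes} the tuple $(v_{\pi(1)},v_{\pi(2)},\dots)$ of $R$. Let
$\bA(G)$ be the structure on the vertices of $G$ that has all encoded tuples. We
impose three conditions on $G$.
\begin{enumerate}
\item Every vertex of an $s$-clique has at most one neighbour outside that clique.
\item Distinct $s$-cliques are disjoint and are not joined by an edge.
\item $\bA(G)\models\Phi$.
\end{enumerate}
These conditions pass to subgraphs. Let $k\ge2$ bound the number of atoms in a
premise of $\Phi$. As the clauses are connected, any violation occurs in a connected
subgraph with at most $k(s+r+2)$ vertices. Let $\cC$ be the set of connected graphs
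of at most this order that violate one of the conditions. Then $\cC$ is computable
in elementary time, and the $\cC$-free graphs are exactly those that satisfy 1--3.

\begin{claim}\label{cl:yes}
If $\Phi$ is bounded, there is an $\omega$-categorical universal $\cC$-free graph.
\end{claim}
\begin{proof}
Let $X$ be a finite set of vertices of a $\cC$-free graph $G$. Add to $X$ all
$s$-cliques that meet it, and all neighbours of their vertices. The resulting set is
finite by conditions 1 and 2. Let $K$ be its closure in $\bA(G)$, which is finite
too.

By condition 2, a vertex that is outside an $s$-clique and adjacent to it lies in no
$s$-clique. This applies in particular to all entries of encoded tuples. Therefore
every $s$-clique is either disjoint from $K$, or lies in $K$ together with all its
neighbours.

Every $s$-clique of $G^m_K$ lies in one copy of $G$, and its vertices have no
neighbours outside that copy. So condition 1 holds in $G^m_K$, and
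$\bA(G^m_K)=\bA(G)^m_K$. Condition 3 follows by Lemma~\ref{lem:dup}. Two $s$-cliques
of $G^m_K$ that meet or are joined by an edge have the same image in $G$. They are
then equal, since different copies of a clique disjoint from $K$ neither meet nor are
joined. So condition 2 holds as well, and Corollary~\ref{cor:css} applies.
\end{proof}

\begin{claim}\label{cl:no}
If an $\omega$-categorical $\cC$-free graph $U$ contains every finite $\cC$-free
graph as a subgraph, then $\Phi$ is bounded.
\end{claim}
\begin{proof}
Let $\bB$ be a finite model of $\Phi$. Start with the independent set $B$. For each
tuple of $\bB$, add one block that encodes it, with a new clique and new vertices
$v_{d+1},v_{d+2}$. Call the result $G$.

An $s$-clique through a vertex outside the added cliques would have its other $s-1$
vertices in a single part of a single block. The parts are too small for this. So the
added cliques are the only $s$-cliques of $G$. Each of their vertices has exactly one
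outside neighbour, so each clique belongs to exactly one block. Thus $\bA(G)$ is $\bB$
together with isolated elements, and $G$ is $\cC$-free.

It follows that $\bB$ is isomorphic to a weak substructure of $\bA(U)$. The model
$\bA(U)$ is invariant under the automorphisms of $U$. As in
Proposition~\ref{prop:equiv}, its closures have bounded size, and the same bound holds
in $\bB$.
\end{proof}

Claims~\ref{cl:yes} and~\ref{cl:no} reduce boundedness of $\Phi$ to both versions of the
problem. By Theorem~\ref{thm:lower} and Proposition~\ref{prop:equiv}, both are
\TOWER-hard.
\end{proof}

\begin{corollary}
There are finite sets $\cC_n$ of finite connected graphs, of size elementary in $n$,
that admit $\omega$-categorical universal graphs, and for which every such graph has at
least $\tow(n)$ orbits of vertices.
\end{corollary}
\begin{proof}
Take the ruler of length $\ell_n$ as the highest sort. Its key sentence is bounded by
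Claim~\ref{cl:walks}. Let $\cC_n$ be the set from the proof of
Theorem~\ref{thm:graphs}, and let $U$ be universal for it. In $\bA(U)$, the number of
times that $\nx$ can be applied to a vertex is finite and invariant under automorphisms.
It takes $\ell_n$ different values along a walk from $\first$ to $\last$, and $\bA(U)$
contains such a walk.
\end{proof}

\section{Open Problems}\label{sec:open}

The induction in Theorem~\ref{thm:upper} uses that a single tuple witnesses each step of
the closure, and that each step starts from a single element. Both properties can fail
for forbidden subgraphs. A witness may then be assembled from the witnesses of several
other steps, and it need not be smaller than any of them. The following question
therefore remains.

\begin{question}
Is it decidable whether a finite set of finite connected graphs admits an
$\omega$-categorical universal graph?
\end{question}

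By Theorem~\ref{thm:graphs}, no algorithm for this problem can be elementary. Horn
sentences provide an intermediate case.

\begin{question}
Does Theorem~\ref{thm:upper} extend to keys with several arguments, where boundedness
now means that every finite set has a finite closure?
\end{question}

\begin{thebibliography}{99}
\bibitem{Book} M.~Bodirsky. \emph{Complexity of Infinite-Domain Constraint
Satisfaction}. Cambridge University Press, 2021.
\bibitem{BRS} M.~Bodirsky, J.~Rydval, and A.~Schrottenloher. Universal Horn sentences
and the joint embedding property. \emph{Discrete Math. Theor. Comput. Sci.} 23(2), 2022.
\bibitem{Braunfeld} S.~Braunfeld. The undecidability of joint embedding and joint
homomorphism for hereditary graph classes. \emph{Discrete Math. Theor. Comput. Sci.}
21(2), 2019.
\bibitem{Cherlin} G.~Cherlin. Forbidden substructures and combinatorial dichotomies:
WQO and universality. \emph{Discrete Math.} 311, 2011.
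\bibitem{CS} G.~Cherlin and S.~Shelah. Universal graphs with a forbidden subgraph:
block path solidity. \emph{Combinatorica} 36, 2016. arXiv:1404.5757.
\bibitem{CSS} G.~Cherlin, S.~Shelah, and N.~Shi. Universal graphs with forbidden
subgraphs and algebraic closure. \emph{Adv. Appl. Math.} 22, 1999. arXiv:math/9809202.
\bibitem{Hodges} W.~Hodges. \emph{Model Theory}. Cambridge University Press, 1993.
\bibitem{HN} J.~Hubi\v{c}ka and J.~Ne\v{s}et\v{r}il. All those Ramsey classes (Ramsey
classes with closures and forbidden homomorphisms). \emph{Adv. Math.} 356, 2019.
arXiv:1606.07979.
\bibitem{Makowsky} J.~A. Makowsky. Algorithmic uses of the Feferman--Vaught theorem.
\emph{Ann. Pure Appl. Logic} 126, 2004.
\bibitem{Rydval} J.~Rydval. Homogeneity and homogenizability: hard problems for the
logic SNP. In \emph{ICALP}, 2024.
\bibitem{Schmitz} S.~Schmitz. Complexity hierarchies beyond Elementary. \emph{ACM Trans.
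Comput. Theory} 8(1), 2016.
\bibitem{Stockmeyer} L.~J. Stockmeyer. \emph{The Complexity of Decision Problems in
Automata Theory and Logic}. PhD thesis, MIT, 1974.
\end{thebibliography}

\end{document}
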